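\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,url,hyperref}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}

\theoremstyle{definition}
\newtheorem{defin}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\newcommand{\val}{\mathsf{Val}}
\newcommand{\conn}{\mathsf{conn}}
\newcommand{\nat}{\mathsf{nat}}

\title{A Lower Bound for All Efficient Combinatorial Switching Rules\\ in Policy Iteration for Stochastic Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that, if one-way functions exist, then no efficiently computable combinatorial switching rule makes Policy Iteration solve simple stochastic games in a number of iterations polynomial in the number of states. A rule is combinatorial if all that it learns from evaluating a policy is which states are switchable. It may be randomized, remember the whole run, choose the initial policy, and read the graph and all transition probabilities. A single family of games defeats all these rules. The games have two players, and they have polynomial size when the probabilities are written in floating-point form. We also prove an unconditional bound of $N^{\Omega(\log\log N)}$, in terms of the number $N$ of states of the maximizer, for rules of unlimited computational power.
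\end{abstract}

\tableofcontents

\section{Introduction}

\emph{Policy Iteration} (PI) is the standard local search method for Markov Decision Processes (MDPs) and for their two-player extension, turn-based stochastic games \cite{Howard,HK,Condon}. The algorithm keeps a policy of the maximizing player. It evaluates the policy, against a best response if there is an opponent, finds the states at which another action looks better, and switches some of them. Every way of choosing these states leads to an optimal policy, but the number of iterations depends on the choice, which is called the \emph{switching rule}. The central question about the algorithm is which rules, if any, guarantee polynomially many iterations.

Many of the rules that have been proposed are \emph{combinatorial}: they look at which states are switchable, now and in the past, and not at the numerical values. With two actions per state, this is true of Howard's rule, which switches everything. It is also true of the simple and topological rules, of Random-Edge and Random-Facet, and of the history-based rules of Cunningham and Zadeh. Such rules can be quite strong. Random-Facet needs only $2^{O(\sqrt N)}$ iterations in expectation when the maximizer has $N$ states, whatever the numbers in the game are \cite{Ludwig}.

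For a fixed discount factor, Howard's rule is strongly polynomial \cite{Ye,HMZ}. In general, the candidates have been refuted one at a time. Melekopoglou and Condon \cite{MC} treated several single-switch rules. Friedmann \cite{Friedmann} and Fearnley \cite{Fearnley} treated Howard's rule for games and for MDPs, and Zhong and Ye \cite{ZY} recently did so for deterministic MDPs. Lower bounds for randomized and history-based rules appear in \cite{FHZ,AF,DFH}. Christ and Yannakakis \cite{CY} showed that these failures are not numerical accidents. Howard's rule and three single-switch rules remain superpolynomial on suitable MDPs under all small perturbations of the nonzero parameters.

If perturbing the instance does not help, one can still hope for a better rule. The constructions above simulate counters with a fixed, regular structure. A rule that watches the run could try to learn this structure and then skip the counting. Two lines of work address many rules at once, and neither excludes this possibility. Disser, Loho, Maat and Mosis \cite{DLMM} prove lower bounds on parity games and MDPs for classes of rules that use only rankings of the improving switches and have restricted memory. The other line replaces the game by an arbitrary acyclic unique sink orientation (AUSO) of the cube \cite{SW,SS}. There, Balig\'acs, Disser and Mosis \cite{BDM} have just proved that every randomized algorithm needs $N^{\Omega(\log N)}$ queries. However, very few AUSOs come from games of polynomial size, and abstract lower bounds can disappear when one restricts to realizable instances \cite{Gartner,WW}.

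\subsection{Our Results}

We prove a lower bound on actual games that holds for all efficient combinatorial rules together. We consider simple stochastic games, in which the maximizer wants to reach a sink of payoff 1. The rule is given the entire game except for the 0/1 payoffs of the sinks. It chooses the initial policy, and in each iteration it is told the set of switchable states and switches any nonempty subset of them. It may use randomness, unrestricted memory, and any polynomial-time computation.

Our main result (Theorem~\ref{thm:main}) is that, if one-way functions exist, there is one family of games on which every such rule needs superpolynomially many iterations, with all but negligible probability. The same holds if the rule is also told how the switchable states rank by the size of their improvements (Corollary~\ref{cor:rank}). This covers all the rules named above, the difference rule of \cite{MC,CY}, and any rule that is learned efficiently from such observations. If the opponent may have arbitrarily many states, no assumption is needed. In that case, rules of unlimited computational power need $N^{\Omega(\log\log N)}$ iterations on games in which the maximizer has $N$ states (Theorem~\ref{thm:uncond}).

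The results have three limitations. First, the opponent is essential to the proof, so we obtain no bound for MDPs or for the Simplex algorithm. Second, our probabilities have the form $2^{-e}$ or $1-2^{-e}$ with $e$ written in binary. We therefore exclude bounds that are polynomial in the number of states, or in this floating-point size, but not bounds that are polynomial in the length of the fully expanded probabilities. Third, the bound is not a smoothed one. Note also that it concerns the algorithm and not the difficulty of the games, for which a quasi-polynomial algorithm in the usual encoding has been announced \cite{OpenAI}.

\subsection{Outline of proof techniques}

The game simulates a counter with $k$ digits in base $m$. As in \cite{Friedmann,Fearnley}, a digit advances when the policy closes a profitable system of cycles, which we call a \emph{route}. If each digit had a fixed set of states, a rule could identify the states of the top digit and switch only those. Our routes are instead secret random sets, placed among the states that the lower digits use, and they are redrawn after every increment.

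The main difficulty is to keep a route secret, since a better policy always betrays itself through some switchable state. We arrange that these states are already switchable for another reason. Each digit offers many routes in parallel, and closing any one of them advances it. Hence many states are switchable at all times, and they have the lowest possible value. A secret route of a higher digit almost surely passes through one of them, and the opponent steers the play there. The route is then worthless, and it changes no sign that the rule can see.

We carry this out first in an idealized model, \emph{programmed games}, where the edges are redrawn by an external function of the counter. We then show that the opponent's best response in an ordinary stochastic game can read the counter, evaluate a Boolean circuit on it, and select the edges accordingly. Negation is obtained by moving the reference level of all values, a form of the standard representation of a piecewise linear function as a difference of concave ones. In \cite{FS}, circuits are evaluated by the run of PI, whereas here they are evaluated within a single policy evaluation. Finally, we let the circuit compute a pseudorandom function whose key is the vector of payoffs. Using pseudorandomness to make a succinct object hard to learn is an idea from \cite{GGM,KV}. For other cryptographic lower bounds in local search, see \cite{HY}.

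\medskip
\noindent{\bf Organization of the paper.}
Section~\ref{sec:prelim} contains the definitions. Section~\ref{sec:prog} proves the lower bound for programmed games. Section~\ref{sec:transform} transforms programmed games into stochastic games, and Section~\ref{sec:main} derives the main results.

\section{Preliminaries}\label{sec:prelim}

A \emph{simple stochastic game} has four kinds of states. A \emph{Max state} has two actions, 0 and 1, each leading to a successor. A \emph{Min state} has any positive number of successors, among which the opponent chooses. A \emph{random state} moves to two successors with probabilities $2^{-e}$ and $1-2^{-e}$, for a positive integer $e$. A \emph{sink} ends the play and gives Max a payoff of 0 or 1. The \emph{arena} is the game without its payoffs, and its \emph{size} is the length of its description with the exponents $e$ in binary. The arena is \emph{stopping} if, under every pair of positional strategies, some sink is reachable from every state.

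A \emph{policy} $\pi$ selects an action at each Max state. The value $\val^\pi(s)$ is the expected payoff from $s$ when Min responds optimally. In a stopping game, $\val^\pi$ is the unique solution of the following \emph{local equations} \cite{Condon}. A sink has its payoff as value, a random state has the weighted average of its successors, a Min state has their minimum, and a Max state has the value of the successor selected by $\pi$. The \emph{appeal} of an action is the value of its successor. A Max state is \emph{switchable} if its other action has strictly greater appeal. A policy is optimal exactly when no state is switchable.

\begin{defin}[combinatorial rule]
A \emph{combinatorial switching rule} is a randomized interactive algorithm. It receives the arena and outputs an initial policy. In each iteration it receives the set of switchable states and outputs a nonempty subset, whose actions are then switched. The run ends when no state is switchable. The rule is \emph{efficient} if its first $t$ iterations take time polynomial in $t$ and in the size of the arena.
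\end{defin}

Policy evaluation is free of charge; we count only iterations.

\paragraph{Pseudorandom functions.}
We use the following result of \cite{HILL,GGM}. If one-way functions exist, then for any polynomial input and output lengths there is a polynomial-time computable family $F_\kappa$, $\kappa\in\{0,1\}^n$, with the following property. No probabilistic polynomial-time oracle algorithm distinguishes $F_\kappa$, for uniform $\kappa$, from a uniformly random function, except with advantage $n^{-\omega(1)}$.

\section{A lower bound for programmed games}\label{sec:prog}

\subsection{Programmed games}

A programmed game has $N$ \emph{gates}, which play the role of the Max states, and $J$ \emph{slots}, numbered $1,\dots,J$. A \emph{port} is a pair consisting of a gate and one of its two actions.

A \emph{connection} is a triple $(\tau,\Gamma,r)$ of a \emph{stage}, a set of \emph{target} gates, and a \emph{reward}. It is of one of two types:
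\begin{itemize}
\item $1\le\tau\le J$, $\Gamma\neq\emptyset$ and $0<r\le \frac1{4N}$;
\item $\tau=J+1$, $\Gamma=\emptyset$ and $0\le r\le 1+\frac1{4N}$. Such a connection is \emph{terminal}.
\end{itemize}
A \emph{wiring} assigns a connection to every port and a \emph{test set} $S_j$ of gates to every slot $j$.

Fix \emph{caps} $M_1,\dots,M_{J+1}$ with $M_{J+1}=0$ and $M_j\ge M_{j+1}+4$. Under a policy $\pi$, the value of a connection, and of a port that carries it, is
\begin{equation}\label{eq:value}
r+\min\Big(M_\tau,\ \min_{i\in\Gamma}x_i\Big),
\end{equation}
where $x_i$, the value of gate $i$, is the value of the port $(i,\pi(i))$.

A \emph{path} moves from a port to the selected port of one of its targets. The equations \eqref{eq:value} are shortest path equations with positive cycle lengths, so they have a unique solution. Let $\sigma(p)$ be the largest stage of a port reachable from $p$, including $p$ itself. Let $\xi(p)$ be the least total reward of a path from $p$ to a port of that stage. A simple path has at most $N+1$ ports, so $0\le\xi(p)<2$, and the value of $p$ is
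\begin{equation}\label{eq:lex}
M_{\sigma(p)}+\xi(p).
\end{equation}
In particular, comparisons between ports do not depend on the caps. In this section we take the caps to be integers.

Slot $j$ is \emph{closed} if $S_j\ne\emptyset$ and $\sigma(i,\pi(i))\le j$ for every $i\in S_j$.

\begin{defin}[programmed game]
A \emph{programmed game} $G$ consists of a wiring $G(c)$ for every $c\in\{0,1\}^J$. It must be \emph{causal}: the set $S_j$, the set of ports of stage $j$, and the connections of these ports depend only on the prefix $c_{<j}$.
\end{defin}

Whether slot $j$ is closed depends only on $S_j$ and on the ports of stage at most $j$, hence only on $\pi$ and $c_{<j}$. So every policy $\pi$ has a unique \emph{context}: the string $c$ such that $c_j=1$ exactly when slot $j$ is closed in $G(c)$. A gate is \emph{switchable} under $\pi$ if, in the wiring of this context, its other port has the larger value.

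\begin{lemma}\label{lem:mono}
Switching a set of switchable gates does not decrease the context in the lexicographic order.
\end{lemma}

\begin{proof}
Let $\pi,\pi'$ be the old and new policies, with contexts $c,c'$. Suppose that $c_{<j}=c'_{<j}$ and $c_j=1$. Let $U$ be the set of gates $i$ with $\sigma(i,\pi(i))\le j$, computed under $\pi$ in $G(c)$. Then $S_j\subseteq U$. For $i\in U$, the port $(i,\pi'(i))$ has at least the value of $(i,\pi(i))$, so by \eqref{eq:lex} it also has $\sigma\le j$. Thus it has stage at most $j$, and its targets lie in $U$. By causality it has the same connection in $G(c')$. Hence under $\pi'$ no path from $S_j$ reaches a stage above $j$, and $c'_j=1$.
\end{proof}

\subsection{The construction}

\paragraph{Parameters.}
Let $\lambda$ be a sufficiently large power of 2, and put
\[
k=\Big\lfloor \frac{\log_2\lambda}{6}\Big\rfloor,\qquad s_1=\lambda^2,\qquad s_{\ell+1}=s_\ell^8,\qquad n=s_k^{16},\qquad m=n^{1/4},\qquad W_\ell=\frac{n}{s_\ell^5}.
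\]
The gates form \emph{layers} $0,\dots,k$ of $n$ gates each, so $N=(k+1)n$. There are $W_\ell$ slots of \emph{level} $\ell$, for $1\le \ell\le k$. The slots of level $k$ come first, then those of level $k-1$, and so on. Since $\log_2n=4\cdot8^k\log_2\lambda\le4\sqrt\lambda\log_2\lambda$, we have
\begin{equation}\label{eq:params}
k=\Theta(\log\log N)\qquad\text{and}\qquad Nm^k=2^{o(\lambda)}.
\end{equation}

\paragraph{Routes.}
Each slot of level $\ell$ owns $\ell s_\ell$ \emph{locks}. A lock is a fixed sequence $g_1,\dots,g_\lambda$ of gates in layer $\ell$, and distinct locks are disjoint. The game depends on a function $F$ on bit strings of length less than $J$. For a slot $j$ of level $\ell$, the value $F(c_{<j})$ supplies the following data.
\begin{itemize}
\item For each lock of the slot, a port, called its \emph{pick}. There are $s_\ell$ picks in each of the layers $0,\dots,\ell-1$.
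\item For each gate of these locks, a \emph{mask} bit, which names one action \emph{stop} and the other \emph{go}.
\end{itemize}
For a uniformly random $F$, all picks and masks are uniform and independent.

These locks and picks form \emph{route} $j$. Its gates are the gates of its locks and of its picks, and two routes \emph{meet} if they share a gate. Its picks and go actions are its \emph{right} ports, and the opposite ports are its \emph{wrong} ports. A route of level $\ell$ has at most $k(\lambda+1)s_\ell\le s_\ell^2$ gates. So the locks fit in their layers, and
\begin{equation}\label{eq:total}
\text{the routes of level at least $\ell$ have at most $2n/s_\ell^3$ gates in total, counted with multiplicity.}
\end{equation}

\paragraph{Nodes.}
A \emph{node} of level $\ell$ is a bit string indexed by the slots of level at least $\ell$. We write $\nu_\ell(c)$ for the prefix of $c$ that is a node of level $\ell$. Route $j$ \emph{belongs to} the node obtained by padding $c_{<j}$ with zeros up to the end of its level.

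We define a game $G_Z$ for every set $Z$ of nodes that is closed under extension, meaning that with each node it contains all nodes extending it. One should think of $Z$ as the nodes whose routes the rule knows. The game that we want, denoted $G$, is the one in which $Z$ contains all nodes.

\paragraph{Status of a route.}
Fix $c$. A level is \emph{full} if it contains at least $m$ ones. The \emph{active level} is one more than the highest full level, or 1 if no level is full.
\begin{itemize}
\item Route $j$ is \emph{committed} if $c_{j'}=1$ for some slot $j'\ge j$ of the same level, and \emph{pending} otherwise. The pending routes of level $\ell$ belong to $\nu_\ell(c)$.
\item Route $j$ is \emph{live} if four conditions hold. It belongs to a node of $Z$; no level has $m$ or more ones within $c_{<j}$; its picks lie on distinct gates; and it meets no earlier route that is committed or has the same level, whether that route is live or not.
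\item A live route is \emph{shown} if it is committed or of the active level, and it meets no later live route.
\end{itemize}
Every committed live route is shown. The test set $S_j$ consists of the gates of the picks if route $j$ is live, and is empty otherwise.

\paragraph{Connections.}
Every lock has $\lambda+1$ \emph{links} $e_0,\dots,e_\lambda$. Number all links $1,2,\dots$, lock by lock, in this order within each lock, and with the locks of lower levels first. Let $E_\ell$ be the last number used at level $\ell$. Let $K$ be the least power of 2 that is at least $100N$. In a lock of a live route $j$, the link $e_t$ is the connection with stage $j$ and reward $K^{-e_t}$ whose target set is $\{g_{t+1}\}$ if $t<\lambda$, and $S_j$ if $t=\lambda$.

For a port $p$ and $0\le j\le J$, we define a connection $\conn(p,j)$. If some live route after $j$ picks $p$, take the first one; then $\conn(p,j)$ is the link $e_0$ of its lock with pick $p$. Otherwise $\conn(p,j)$ is the \emph{native} connection $\nat(p)$, given by the first of the following cases that applies.
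\begin{enumerate}[(a)]
\item If $p$ is a wrong port of a shown route, then $\nat(p)$ is terminal with reward 0.
\item If $p$ is the go action of $g_t$ in a lock of a live route, then $\nat(p)$ is the link $e_t$ of that lock.
\item If $p$ is the stop action of $g_t$ in a lock with pick $q$ of a live route $j'$, then $\nat(p)$ is $\conn(q,j')$ with its reward increased by the \emph{bonus} $2K^{-e_t}$.
\item Otherwise $\nat(p)$ is terminal, with reward 1 for the default action and 0 for the other action. The default is stop at the gates of locks, and 0 at all other gates.
\end{enumerate}
The recursion in (c) descends to a lower layer, so it ends. In the wiring $G_Z(c)$, port $p$ gets the connection $\conn(p,0)$.

In words, a picked port leads into its lock. If all gates of the lock play go, the path returns to the test set of the route. If one of them plays stop, the path continues to where the port would have led without this route.

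\subsection{Propositions}

\begin{proposition}\label{prop:valid}
$G_Z$ is a programmed game. Under every policy and in each of its wirings, the two ports of a gate have different values.
\end{proposition}

\begin{proof}
Apart from the constant 0 or 1 of a terminal connection, the reward of a port is a sum of distinct powers $K^{-e}$ with coefficients at most 2. This sum is at most $3/K$, as required.

We check causality. Whether route $j$ is live depends only on $c_{<j}$. The picks of a shown route lie on gates that no later live route contains. Hence, without case (a), the native connections of its wrong ports would still be terminal. So (a) affects only rewards of terminal connections, and we may ignore it. The recursion then visits routes in increasing order, because a route that picks a gate precedes the route that has this gate in a lock. Therefore the routes up to $j$ determine whether the recursion ends with a link of stage $j$, and if so, with which link and which bonuses.

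Now fix a policy, and for each link fix a term that attains the minimum in \eqref{eq:value}. Following these choices from a port gives a chain of at most $N+1$ ports and a corresponding chain of links with strictly decreasing values. The value of the port is an integer plus $\sum_e a_eK^{-e}$, where $0\le a_e\le 2N+2<K$. Bonuses contribute even amounts, so $a_e$ is odd exactly when $e$ is on the chain. Thus two ports of equal value have the same set of links on their chains, and so they have the same first link or are both terminal.

Associate the link $e_0$ of a lock with its pick, and the link $e_t$, $t\ge1$, with the go action of $g_t$. The first link of $p$ is associated either with $p$ itself, or, if $p$ is a stop action, possibly with a port in a lower layer. So the two ports of a gate cannot have the same first link. If both are terminal, the gate lies on no live route, and its ports have values 0 and 1.
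\end{proof}

A route of level $\ell$ is \emph{isolated} if its picks lie on distinct gates and it meets no other route of level at least $\ell$. Call $F$ \emph{sparse} if the following holds for every $c$ with at most $m$ ones per level, every $\ell$, and every $X$ with $\sqrt n\le X\le W_\ell$: at least $3X/4$ of the first $X$ routes of level $\ell$ are isolated. Note that the context of a policy always has at most $m$ ones per level.

\begin{proposition}\label{prop:sparse}
A uniformly random $F$ is sparse with probability at least $1-2^{-\lambda}$.
\end{proposition}

\begin{proof}
Fix $c,\ell,X$, and write $s=s_\ell$. Reveal the picks of the routes of level at least $\ell$ one at a time, with those of the $X$ chosen routes last.

A pick of an unchosen route is a \emph{collision} if it lands in a lock of a chosen route. By \eqref{eq:total} there are at most $2n/s^3$ such picks, and each collides with probability at most $Xs^2/n$. A pick of a chosen route is a collision if it lands on a gate that was picked before. There are at most $Xs^2$ such picks, and each collides with probability at most $2/s^3$. These bounds hold conditionally on the past, and they sum to at most $4X/s$.

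At most twice as many chosen routes fail to be isolated as there are collisions. With $h=\lceil X/8\rceil$, the probability of at least $h$ collisions is at most $(4X/s)^h/h!\le(96/s)^h\le2^{-\sqrt n/8}$. There are at most $kn(n+1)^{mk}=2^{o(\sqrt n)}$ triples $(c,\ell,X)$, and a union bound completes the proof.
\end{proof}

We say that $Z$ \emph{covers} $c$ if every route $j$ with $c_j=1$ belongs to a node of $Z$. This holds whenever $c$ is the context of a policy in $G_Z$. A committed route belongs to the same node as the first route at or after it whose bit is 1. So if $Z$ covers $c$, all committed routes belong to nodes of $Z$. Let $b$ be the highest level with $\nu_b(c)\in Z$, or $b=0$ if there is none. The routes whose nodes are outside $Z$ are then exactly the pending routes of level greater than $b$. We call them \emph{hidden}.

By the definition of liveness, the context of a policy in $G_Z$ can be computed slot by slot, reading $F$ only on routes that belong to nodes of $Z$. If $Z$ covers $c$, computing the whole wiring $G_Z(c)$ requires in addition the masks of the hidden routes, for case (d). \emph{It does not require their picks.}

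A \emph{zero gate} is a gate in a layer at most $b$ whose selected port is terminal with reward 0 in $G_Z(c)$. By Proposition~\ref{prop:valid}, its other port has a larger value.

\begin{proposition}\label{prop:zero}
Let $F$ be sparse, let $c$ be the context of $\pi$ in $G_Z$, and suppose that the active level $a$ satisfies $a\le b$. Then there are at least $n/s_b^6$ zero gates.
\end{proposition}

\begin{proof}
We first find $2n/s_a^6$ isolated shown routes, all of level $a$ or all of level $a-1$. No level from $a$ upwards is full, and no route of level at most $a$ is hidden. So the isolated routes of level $a$ are live, and there are at least $3W_a/4$ of them. If $a=1$, they are all shown.

Let $a>1$, and let $X$ be the position within level $a-1$ of its $m$-th one. The only live routes below level $a$ are among the first $X$ routes of level $a-1$. If $X\le W_a/(4s_{a-1}^2)$, these routes have at most $W_a/4$ gates. The isolated routes of level $a$ are disjoint, so at least $W_a/2\ge 2n/s_a^6$ of them avoid these gates and are shown. Otherwise $X>W_a/(4s_{a-1}^2)\ge4n/s_a^6\ge\sqrt n$. Then at least $3X/4$ of these $X$ routes are isolated. They are live and committed, hence shown.

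An isolated shown route meets no other live route. Its right ports therefore carry its own links, whose targets are its own gates, and its wrong ports are terminal with reward 0. If all its gates select right ports, its slot is closed; otherwise it contains a zero gate. At most $m\le n/s_a^6$ slots of a level are closed. This leaves at least $n/s_a^6\ge n/s_b^6$ distinct zero gates.
\end{proof}

The next two propositions show that hidden routes cannot be observed. A lock is \emph{idle} if at least one of its gates plays stop. A lock of a hidden route is \emph{free} if it contains no gate of a committed route. In $G_Z(c)$, the gates of a free lock lie on no live route, so by case (d) they prefer stop.

\begin{proposition}\label{prop:context}
Let $c$ be the context of $\pi$ in $G_Z$, and suppose that all free locks of hidden routes are idle. Then $c$ is also the context of $\pi$ in $G_{Z'}$, for every $Z'\supseteq Z$.
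\end{proposition}

\begin{proof}
Let $H$ be the set of hidden routes that are live in $G_{Z'}(c)$. Their locks are free, hence idle. Every route outside $H$ is live in both wirings or in neither. Call a gate \emph{outer} if it is not in a lock of a route of $H$.

A route that is not hidden and precedes a hidden route is committed. Hence
\begin{equation}\label{eq:star}
\text{a route that is not hidden meets no later route of $H$.}
\end{equation}
It follows that a route that is not hidden has only outer gates, and that it is shown in both wirings or in neither. Let $p$ be a port of an outer gate, and let $j$ be the last route of $H$ that picks $p$, or $j=0$ if there is none. Denote by $\conn^*(p)$ the connection $\conn(p,j)$ in $G_{Z'}(c)$. By \eqref{eq:star}, its recursion visits the same routes as that of $\conn(p,0)$ in $G_Z(c)$. So $\conn^*(p)$ has the stage and targets that $p$ has in $G_Z(c)$. If no route of $H$ is shown, it also has the same reward.

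Consider a lock with pick $q$ of a route $j\in H$. We claim that the path that starts with its link $e_0$ is forced, through ports of stage at most $j$ with a single target, until it reaches a port with the stage and targets of $\conn(q,j)$. We use induction on $j$. Every live route that picks a gate of the lock is an earlier route of $H$. So, by induction, the selected port of a lock gate leads to a port with the stage and targets of its native connection. At a gate that plays go, the path thus continues to the next gate of the lock. Since the lock is idle, it comes to a gate that plays stop, and the claim follows.

The stage of $\conn(q,j)$ is greater than $j$. Applying the claim repeatedly, a port $p$ of an outer gate leads to a port with the stage and targets of $\conn^*(p)$, along a forced path of smaller stages. So $\sigma(p)$ is the same in both wirings, and each slot outside $H$ is closed in both or in neither.

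Finally let $j\in H$, and let $p$ be the selected port of a gate in $S_j$. All live routes up to $j$ that pick $p$ are in $H$. So $p$ leads to a port with the stage of $\conn(p,j)$, which exceeds $j$. Slot $j$ is therefore not closed, in agreement with $c_j=0$.
\end{proof}

A hidden route is \emph{blocked} if it picks the unselected port of a zero gate on which no other hidden route has a pick.

\begin{proposition}\label{prop:invisible}
In the setting of Proposition~\ref{prop:context}, suppose also that the active level is at most $b$ and that every hidden route is blocked. Then the same gates are switchable under $\pi$ in $G$ and in $G_Z$.
\end{proposition}

\begin{proof}
We keep the notation of the previous proof, with $Z'$ the set of all nodes. The routes of $H$ are pending and above the active level, so none of them is shown.

Consider a lock with pick $q$ of a route $j\in H$. Put $\rho_t=K^{-e_t}$, and let $u\ge0$ be the value of $\conn(q,j)$ in $G(c)$. We show by induction on $j$ that the link $e_0$ has value in $[u,u+2\rho_0]$. The locks that pick a gate of this lock have higher levels, so their links have numbers above $e_\lambda$. By induction, they raise the value of any port of the lock above that of its native connection by an amount between 0 and $\delta=3\rho_\lambda/K$. Let $g_t$ be the first gate that plays stop. The cap $M_j$ is not attained on the way to $g_t$, since $u<M_{j+1}+2$. So the value of $e_0$ exceeds $u$ by a nonnegative amount that is at most
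\[
\rho_0+\dots+\rho_{t-1}+2\rho_t+\lambda\delta\le2\rho_0 .
\]
This completes the induction. It follows that the routes of $H$ of level greater than $\ell$ together add at most $3K^{-E_\ell-1}$ to the value of a port that they pick. We now distinguish three kinds of gates.

\paragraph{Gates in a lock of a route $j\in H$.}
The route is blocked at some zero gate $i\in S_j$. Its picks lie on distinct gates, so no route of $H$ picks the selected port of $i$. Hence $i$ has value 0 in $G(c)$ as well. The stop port of $g_t$ has value in $[u+2\rho_t,\ u+2\rho_t+\delta]$. The go port of $g_\lambda$ has value at most $\rho_\lambda+\delta<2\rho_\lambda$, so $g_\lambda$ prefers stop. If $g_{t+1}$ prefers stop, its value is at most $u+2\rho_{t+1}+\delta$. Then the go port of $g_t$ has value at most
\[
u+\rho_t+2\rho_{t+1}+2\delta<u+2\rho_t .
\]
So all gates of the lock prefer stop, as they do in $G_Z(c)$.

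\paragraph{Gates of a committed live route of level $\ell>b$.}
This route is shown, and the only other live routes that can meet it are routes of $H$ of higher level. In both wirings, a right port has value at least $K^{-E_\ell}$ and a wrong port has value at most $3K^{-E_\ell-1}$. So the right port is preferred in both.

\paragraph{All other gates.}
These gates are outer. In $G_Z(c)$, a path from such a gate uses only links and bonuses of level at most $b$, because live routes of these levels avoid the committed routes of higher levels. The values of its two ports are therefore multiples of $K^{-E_b}$, and by Proposition~\ref{prop:valid} they differ by at least $K^{-E_b}$. In $G(c)$, the ports of the outer gates satisfy the equations \eqref{eq:value} of $G_Z(c)$, with each reward raised by at most $3K^{-E_b-1}$. So their values do not fall, and they rise by at most $3(N+1)K^{-E_b-1}<K^{-E_b}$. The preferred port is unchanged.
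\end{proof}

\subsection{Main theorem for programmed games}

A combinatorial rule runs on a programmed game in the obvious way. Here it may have unlimited computational power and any initial information that is independent of $F$.

\begin{theorem}\label{thm:prog}
Let $F$ be uniformly random. Every combinatorial rule performs at least $m^k$ iterations on $G$, with probability at least $1-2^{-\lambda/2}$.
\end{theorem}

\begin{proof}
Fix the coins of the rule. We compare the real run with an \emph{ideal run}, which never reads the picks of hidden routes. Let $Z_0=\emptyset$, and let $\pi_1$ be the initial policy. Step $t\ge1$ proceeds as follows.
\begin{enumerate}
\item Compute the context $c^t$ of $\pi_t$ in $G_{Z_{t-1}}$, and let $a$ be its active level. If $a=k+1$, the run \emph{overflows} and ends.
\item Obtain $Z_t$ from $Z_{t-1}$ by adding $\nu_a(c^t)$ and all its extensions.
\item Report to the rule the gates whose other port is better under $\pi_t$ in the wiring $G_{Z_t}(c^t)$. If there are none, the run ends. Otherwise the rule's switches give $\pi_{t+1}$.
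\end{enumerate}

\paragraph{The ideal run does not overflow early.}
Regard the empty string as the node of level $k+1$. Say that a node is \emph{activated} at step $t$ if it equals $\nu_a(c^t)$ and is not in $Z_{t-1}$. We claim that if a node $\nu$ of level $\ell$ is activated at step $t$, then at least $m^{\ell-1}$ steps up to $t$ have contexts that extend $\nu$, and for $\ell>1$ these steps can be taken before $t$.

This is clear for $\ell=1$. For $\ell>1$, level $\ell-1$ is full in $c^t$. The routes of its $m$ closed slots are live, so they belong to $m$ distinct nodes of $Z_{t-1}$, all extending $\nu$. Neither $\nu$ nor a prefix of it is in $Z_{t-1}$, so each of these $m$ nodes was itself activated at an earlier step. A context extends at most one of them, and the claim follows by induction. Taking $\ell=k+1$, there is no overflow in the first $m^k$ steps.

\paragraph{Bad events.}
The first bad event is that $F$ is not sparse. For each step $t\le m^k$ of the ideal run there are two more.
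\begin{enumerate}[(i)]
\item Some node $\nu_\ell(c^t)\notin Z_{t-1}$ is not a prefix of any earlier context, and a route that belongs to it has a lock that is not idle under $\pi_t$.
\item With respect to $\pi_t$, $c^t$ and $Z_t$, there are at least $n/s_b^6$ zero gates, and yet some hidden route is not blocked.
\end{enumerate}
In (i), the masks of the node are still unread when $\pi_t$ and $c^t$ have been determined. Each of its locks therefore fails to be idle with probability $2^{-\lambda}$, and (i) has probability at most $N2^{-\lambda}$.

In (ii), the picks of the hidden routes are still unread when the zero gates have been determined. Consider one hidden route, and condition on the picks of all the others. By \eqref{eq:total}, these occupy at most $2n/s_{b+1}^3\le n/(2s_b^6)$ gates. So at least $n/(2s_b^6)$ ports, in layers at most $b$, would block the route if it picked them. The route makes at least $s_{b+1}$ independent picks among the $2n$ ports of each such layer. It misses all these ports with probability at most
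\[
\exp\Big(-\frac{s_{b+1}}{4s_b^6}\Big)=\exp(-s_b^2/4)\le2^{-\lambda}.
\]
Hence (ii) also has probability at most $N2^{-\lambda}$. By Proposition~\ref{prop:sparse} and \eqref{eq:params}, the probability of any bad event is at most $(1+2Nm^k)2^{-\lambda}\le2^{-\lambda/2}$.

\paragraph{Without bad events, the two runs agree.}
We show by induction on $t\le m^k$ that all free locks of the routes hidden with respect to $(c^t,Z_{t-1})$ are idle under $\pi_t$. Suppose this holds at all steps $t'<t$. By Proposition~\ref{prop:context}, $c^{t'}$ is then the context of $\pi_{t'}$ in $G_{Z_{t'}}$, and Lemma~\ref{lem:mono}, applied to this game, gives $c^{t'}\le c^{t'+1}$.

Consider a node $\nu=\nu_\ell(c^t)\notin Z_{t-1}$. If it is not a prefix of an earlier context, its locks are idle because (i) does not occur. Otherwise it is a prefix of $c^{t-1}$, since the contexts do not decrease. Which of its locks are free depends only on $\nu$. These locks were idle at step $t-1$, and their gates preferred stop in $G_{Z_{t-1}}(c^{t-1})$. So none of their gates was switched away from stop, and they are still idle. This completes the induction.

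By Proposition~\ref{prop:context}, $c^t$ is the context of $\pi_t$ in $G_{Z_t}$. With respect to $Z_t$, the active level is at most $b$. By Proposition~\ref{prop:zero} there are at least $n/s_b^6$ zero gates, so the reported set is nonempty. Since (ii) does not occur, Proposition~\ref{prop:invisible} shows that it is the set of switchable gates in $G$. Thus the real run coincides with the ideal run for $m^k$ iterations.
\end{proof}

\section{Transforming to stochastic games}\label{sec:transform}

We now show that a programmed game given by a circuit can be realized on a fixed arena, without adding any Max states.

\begin{lemma}\label{lem:compile}
Let $G^\kappa$, $\kappa\in\{0,1\}^h$, be programmed games with $N$ gates and $J$ slots. Suppose that all rewards are multiples of $2^{-L}$, and that the two ports of a gate never have equal values. Let $C$ be a Boolean circuit that maps $(\kappa,c)$ to the wiring $G^\kappa(c)$. In time polynomial in $|C|,N,J,L$, one can construct a stopping arena with the following properties.
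\begin{itemize}
\item Its Max states are the gates. Its sinks are a 0-sink, a 1-sink, and $h$ \emph{key sinks}.
\item If the key sinks have the payoffs $\kappa$, then under every policy the switchable states are exactly the switchable gates of $G^\kappa$.
\end{itemize}
\end{lemma}

The rest of this section proves the lemma. We use the same symbol for a state and its value.

\subsection{Computing with Min states and random states}

A \emph{register} consists of a \emph{base} state $B$, a number $A>0$ called the \emph{amplitude}, and a list of states. A state of value $B+Az$ is said to \emph{hold} the number $z$. The following operations create new states, whose successors are existing states.
\begin{description}
\item[Minimum.] A Min state whose successors hold $z$ and $z'$ holds $\min(z,z')$.
\item[Scaling.] A random state that moves with probability $2^{-e}$ to a state holding $z$, and otherwise to $B$, holds $2^{-e}z$. By doing this to the whole list, we can also \emph{shrink} the amplitude to $2^{-e}A$ and keep the numbers.
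\item[Addition.] Form the average of the states holding $z$ and $z'$, and shrink the old list to amplitude $A/2$. The new state holds $z+z'$.
\item[Negation.] Replace the base and every state of the list by its average with the state holding $z$. The new base is $B'=B+Az/2$. With amplitude $A/2$ all numbers are kept, and the old base $B=B'-Az/2$ holds $-z$.
\end{description}
If the register holds the constant 1, we can evaluate Boolean circuits, using $\min(z,z')$ for AND and $1-z$ for NOT. We can also form sums of bits weighted by negative powers of 2. Only negation moves the base, and it halves the amplitude. So a computation that starts at amplitude $A$, and negates only numbers in $[-4,4]$, moves the base by at most $4A$ in total.

\subsection{The arena}

\paragraph{Scales.}
Let $\eta$ be the largest power of 2 that is at most $2^{-L}/(4J(N+2))$. Let $D$ be 8 plus an upper bound on the number of additions and negations in each of the computations below. This number is polynomial and does not depend on the scales. Put $A_{J+1}=2$, and for $j=J,\dots,0$ put
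\[
M_j=2^DA_{j+1},\qquad \varepsilon_j=\frac{\eta}{4M_j},\qquad A_j=\frac{8M_j}{\varepsilon_j}.
\]
These are powers of 2. In each step the exponents double, up to an additive polynomial term, so they have polynomially many bits. We multiply all payoffs by $M_0$, which does not affect switchability.

\paragraph{Registers.}
We build registers $R_1,\dots,R_{J+1}$ with bases $B_j$ and amplitudes $A_j$. Register $R_j$ holds the constant 1, the key $\kappa$, and bits $\hat c_1,\dots,\hat c_{j-1}$. It evaluates $C$ on $\kappa$ and on these bits padded with zeros. By causality, this yields $S_j$ and the connections of stage $j$ for every context with prefix $\hat c_{<j}$. From these data it computes the numbers specified below, all in $[0,1]$, and it then shrinks to amplitude $A_j$.

The computation of $R_1$ starts from the sinks, with the 0-sink as base and amplitude $M_0$. The computation of $R_{j+1}$ starts from $R_j$ and one further state $H_j$, the \emph{head} of slot $j$. First shrink $R_j$ to amplitude $M_j/4$. Then add $H_j$ to the list, where it holds $z=4(H_j-B_j)/M_j$. Shrink by a further factor $2^{-6}$, and compute
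\[
\hat c_j=\max(0,\min(z-1,1)).
\]
Then evaluate the circuit as described. By the choice of $D$, the amplitude is still at least $A_{j+1}$ at the end.

\paragraph{Ports and heads.}
For $j\le J$, a \emph{mixer} of a state $X$ with \emph{offset} $\alpha\in[0,8M_j]$ is a random state. It moves to $X$ with probability $1-\varepsilon_j$, and otherwise to a state of $R_j$ that holds $\alpha/(8M_j)$. Its value is
\[
(1-\varepsilon_j)X+\varepsilon_jB_j+\alpha .
\]
The offset is computed by $R_j$, so it may depend on the data of stage $j$. We say that the mixer is \emph{off} when $\alpha=8M_j$.

For a port $p$, let $r_j(p)$ be its reward if it has stage $j$, and 0 otherwise. Let $P_{p,J+1}$ be a state of $R_{J+1}$ with value $B_{J+1}+r_{J+1}(p)$. For $j\le J$, let $P_{p,j}$ be a Min state with the following successors:
\begin{itemize}
\item a state of $R_j$ with value $B_j+M_j+r_j(p)$;
\item for each gate $i$, a mixer of $i$, which has offset $r_j(p)$ if $p$ has stage $j$ and $i$ is one of its targets, and is off otherwise;
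\item a mixer of $P_{p,j+1}$, which is off if $p$ has stage $j$, and has offset 0 otherwise.
\end{itemize}
The action corresponding to port $p$ leads to $P_{p,1}$.

The head $H_j$ is also a Min state. One of its successors is a state of $R_j$ with value $B_j+M_j$ if $S_j\ne\emptyset$, and $B_j$ otherwise. The others are mixers of the gates $i$, with offset 0 if $i\in S_j$, and off otherwise.

The graph and the probabilities do not depend on $\kappa$, and the arena has polynomial size. It is stopping, by induction on $j$. Indeed, $R_1$ is built acyclically on the sinks, and $R_{j+1}$ is built acyclically on $R_j$ and $H_j$. Every choice of Min at $H_j$ or at $P_{p,j}$ leads to $R_j$ with positive probability.

\subsection{The values}

Fix $\kappa$ and a policy $\pi$, and let $c$ be its context in $G^\kappa$. The local equations have a unique solution, so it suffices to find a solution in which the appeals are ordered correctly. Let $Q$ be the box of all $y\in\mathbb R^J$ with
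\[
y_j\in[M_j/2,\ M_j]\ \text{ if } c_j=1,\qquad y_j\in[-M_j/4,\ M_j/4]\ \text{ if } c_j=0 .
\]
For $y\in Q$, we temporarily replace the equation of each head by $H_j=B_j+y_j$.

\paragraph{The registers.}
All register values are now continuous functions of $y$, and $\hat c=c$. The computation of $R_{j+1}$ moves the base by at most $4\cdot M_j/256$. From here on we measure all values relative to $B_{J+1}$. Then $|B_j|\le M_j/32$ for $j\le J$. Put $\widetilde M_j=B_j+M_j$ and $\widetilde M_{J+1}=0$. Since $D\ge8$, these numbers are valid caps for the wiring $G^\kappa(c)$.

\paragraph{The ports.}
For every $X\ge-2$ we have
\begin{equation}\label{eq:mixer}
\Big|\min\big(\widetilde M_j,\ (1-\varepsilon_j)X+\varepsilon_jB_j\big)-\min\big(\widetilde M_j,\ X\big)\Big|\le\eta .
\end{equation}
For $X\le2M_j$ this holds because $\varepsilon_j|X-B_j|\le4\varepsilon_jM_j=\eta$. For $X>2M_j$, both minima equal $\widetilde M_j$. Moreover, a mixer of such an $X$ that is off has value greater than $\widetilde M_j+2$, so it never attains the minimum.

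Give the gates arbitrary values $u_i\ge-1$, and let $(\tau,\Gamma,r)$ be the connection of a port $p$. Apply \eqref{eq:mixer} for $j=J,\dots,1$. At stage $\tau$, the state $P_{p,\tau}$ evaluates this connection, with error at most $\eta$. At every other stage $j\le J$, the value of $P_{p,j+1}$ lies in $[-2,\widetilde M_j]$ and is passed on with error at most $\eta$. Hence
\begin{equation}\label{eq:approx}
\Big|P_{p,1}-r-\min\Big(\widetilde M_\tau,\ \min_{i\in\Gamma}u_i\Big)\Big|\le J\eta .
\end{equation}

\paragraph{The gates.}
Let $\Phi_y$ map $u\in\mathbb R^N$ to the vector of values $P_{(i,\pi(i)),1}$. This map is monotone. It is a contraction with factor $1-\varepsilon_1$ in the maximum norm, since all dependence on $u$ passes through a mixer of stage 1. So it has a unique fixed point $u(y)$, which is continuous in $y$.

Let $u^+$ and $u^-$ be the gate values given by \eqref{eq:value} with the caps $\widetilde M_j$, after all rewards have been raised, respectively lowered, by $J\eta$. Nonterminal rewards remain positive. So these vectors are well defined, they are at least $-1$, and they lie within $(N+1)J\eta$ of the unperturbed values. By \eqref{eq:approx}, $\Phi_y(u^+)\le u^+$ and $\Phi_y(u^-)\ge u^-$. Therefore $u^-\le u(y)\le u^+$. Applying \eqref{eq:approx} once more, the appeal of every action is within
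\[
(N+2)J\eta\le2^{-L}/4
\]
of the value of its port in $G^\kappa(c)$. By \eqref{eq:lex}, the values of the two ports of a gate differ by at least $2^{-L}$. So the appeals are ordered as in $G^\kappa$, and they differ by at least $2^{-L-1}$.

\paragraph{The heads.}
It remains to choose $y$ so that the original equations of the heads hold. Let $B_j+y'_j$ be the minimum over the successors of $H_j$ when the gates have the values $u(y)$. If $S_j=\emptyset$, then $c_j=0$ and $y'_j=0$. Otherwise $y'_j\le M_j$, and by \eqref{eq:mixer}, $B_j+y'_j$ is within $\eta$ of $\min(\widetilde M_j,\min_{i\in S_j}u_i(y))$.

If $c_j=1$, then by \eqref{eq:lex} all gates of $S_j$ have value at least $\widetilde M_j-1$, so $y'_j\in[M_j-2,M_j]$. If $c_j=0$, the least value in $S_j$ lies in $[-1,\widetilde M_{j+1}+3]$, so $|y'_j|\le M_j/4$. Thus $y\mapsto y'$ maps $Q$ continuously into itself, and by Brouwer's theorem it has a fixed point. At this point all local equations hold. This proves Lemma~\ref{lem:compile}. \qed

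\section{Lower bounds for all combinatorial rules}\label{sec:main}

In the next theorem, $n$ ranges over the infinitely many values defined in Section~\ref{sec:prog}, one for each large $\lambda$.

\begin{theorem}\label{thm:main}
Assume that one-way functions exist. There are stopping arenas $\mathcal A_n$, constructible in time polynomial in $n$, each with a 0-sink, a 1-sink and $n$ key sinks, such that the following holds. Give the key sinks independent uniform payoffs in $\{0,1\}$. Then for every efficient combinatorial switching rule and every constant $d$, Policy Iteration reaches an optimal policy within $n^d$ iterations with probability only $n^{-\omega(1)}$.

In particular, no efficient combinatorial rule solves all stopping simple stochastic games in an expected number of iterations that is polynomial in the number of states, or in the size of the arena.
\end{theorem}

\begin{proof}
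Let $F_\kappa$ be a pseudorandom function with an $n$-bit key, where inputs and outputs are padded to fixed lengths. Let $G^\kappa$ be the game $G$ built from $F_\kappa$. The wiring $G^\kappa(c)$ is computable from $(\kappa,c)$ in time polynomial in $n$, with an exponent that does not depend on $k$. Its rewards are multiples of $2^{-L}$ for $L=E_k\log_2K$, and by Proposition~\ref{prop:valid} there are no ties. Let $\mathcal A_n$ be the arena given by Lemma~\ref{lem:compile}.

Fix a rule and $d$, and consider the following algorithm with an oracle $F$. It constructs $\mathcal A_n$, gives it to the rule, and runs the rule for at most $n^d$ iterations. For each policy, it computes the context and the switchable gates in the programmed game built from $F$. This takes $J$ oracle calls and polynomially many shortest path computations, using the small caps $M_j=4(J+1-j)$. The algorithm accepts if it encounters a policy with no switchable gate. It runs in polynomial time.

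Since $k$ tends to infinity, $n^d<n^{k/4}=m^k$ for large $n$. So for a uniformly random $F$, Theorem~\ref{thm:prog} bounds the acceptance probability by $2^{-\lambda/2}$, which is $n^{-\omega(1)}$ by \eqref{eq:params}. By pseudorandomness, the acceptance probability for $F=F_\kappa$ is also $n^{-\omega(1)}$. By Lemma~\ref{lem:compile}, the latter is exactly the probability that the rule reaches an optimal policy of the stochastic game within $n^d$ iterations.
\end{proof}

The \emph{improvement} of a switchable state is the difference between the appeals of its two actions. The difference rule switches the state of largest improvement. Information of this kind does not help.

\begin{corollary}\label{cor:rank}
Theorem~\ref{thm:main} remains true if in each iteration the rule is also told the order of the switchable states by improvement.
\end{corollary}

\begin{proof}
With payoffs in $\{0,1\}$, the proof of Lemma~\ref{lem:compile} shows that all improvements lie in $[\gamma,1]$, where $\gamma=2^{-L-1}/M_0$. On both actions of the $i$-th Max state, insert a random state that continues with probability $(\gamma/2)^i$ and otherwise returns to the Max state. The arena is still stopping and of polynomial size. The values of the old states do not change, and the improvement of the $i$-th state is multiplied by $(\gamma/2)^i$. So the order by improvement is always the order by index, which the rule knows anyway.
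\end{proof}

The assumption in Theorem~\ref{thm:main} serves only to keep the opponent's part of the game small.

\begin{theorem}\label{thm:uncond}
For infinitely many $N$ there is a stopping arena with $N$ Max states, and a distribution on its payoffs, such that every combinatorial rule, efficient or not, performs $N^{\Omega(\log\log N)}$ iterations with probability $1-N^{-\omega(1)}$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:compile} with the entire table of $F$ as the key, and with a circuit that looks up this table. Uniform payoffs on the key sinks give a uniformly random $F$, and the arena is independent of $F$. Theorem~\ref{thm:prog} gives $m^k=n^{k/4}$ iterations, which is $N^{\Omega(\log\log N)}$ by \eqref{eq:params}.
\end{proof}

\section{Conclusion}

Lower bounds for Policy Iteration have usually been built for one rule at a time, so a rule with more memory or a better use of randomness always remained a possibility. For stochastic games and efficient combinatorial rules, our result excludes a strongly polynomial iteration bound, assuming one-way functions. An efficient rule that achieves such a bound must use more than the arena and the signs and ranks of the improvements, for example the payoffs, the numerical values, or the opponent's response.

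Several questions remain open. The most important is whether the same holds for MDPs, which would give a lower bound for efficient combinatorial pivot rules of the Simplex algorithm. We use the opponent twice, to find the weakest gate of a route and to evaluate the circuit out of the rule's sight, and we do not know how to replace either use by random states. Can the probabilities be made of polynomial length in the usual encoding? Can the construction tolerate perturbations, as those of \cite{CY} do? Finally, our bounds are far below the $2^{O(\sqrt N)}$ upper bound for Random-Facet, and it would be interesting to reach $2^{N^{\Omega(1)}}$ under a stronger cryptographic assumption.

\end{document}
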